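\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\TP}{P^{(k)}_\ell}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}

\title{\bf The Erd\H os--Gallai problem for long tight paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\TP$ be the $k$-uniform tight path with $\ell$ edges. We prove that
$$\ex_k(n,\TP)=\Bigl(1-O\bigl(k^{-1/2}+k/\ell\bigr)\Bigr)\frac{\ell-1}{k}\binom n{k-1}$$
for every $n\ge \ell+k-1$. The upper bound is Kalai's conjecture, which is now a theorem. What is new is that it is nearly attained even when the path covers a constant proportion of the vertices. In that range we show that it is never asymptotically sharp for a fixed $k\ge3$. We determine the Tur\'an density for paths on $kn/(k+1)$ vertices in every uniformity, and this shows that the error term $k^{-1/2}$ is best possible. We also determine the $r$-color Ramsey number of $\TP$, for $\ell>k$, up to a factor polylogarithmic in $k$, and show that it is $(1+o(1))r\ell$ when $k$ is fixed and $r,\ell\to\infty$.
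\end{abstract}

\section{Introduction}

A {\it $k$-graph} on $[n]$ is a family $\cF\subseteq\binom{[n]}k$. Its members are called edges, and its {\it density} is $|\cF|/\binom nk$. The {\it Tur\'an number} $\ex_k(n,H)$ is the largest size of a $k$-graph on $[n]$ with no copy of $H$. The {\it Ramsey number} $R_r(H)$ is the least $N$ such that every $r$-coloring of $\binom{[N]}k$ has a monochromatic copy of $H$. For paths in graphs the basic result is the following.

\begin{theorem}[Erd\H os--Gallai \cite{EG}]
An $n$-vertex graph with no path of $\ell$ edges has at most $\frac12(\ell-1)n$ edges. The bound is attained whenever $\ell$ divides $n$.
\end{theorem}

This theorem does not require $n$ to be large compared to $\ell$, whereas most of its hypergraph versions do. F\"uredi, Jiang and Seiver \cite{FJS} found the Tur\'an number of every fixed linear path for $k\ge4$ and large $n$, and Kostochka, Mubayi and Verstra\"ete \cite{KMV} settled $k=3$. Among the problems at the end of \cite{FJS} are paths whose length is comparable to $n$, and Kalai's conjecture on tight trees. Long linear paths of large uniformity were treated by Keevash, Lifshitz, Long and Minzer \cite{KLLM}. In this paper we study long tight paths, where the two problems meet.

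\section{The problem for tight paths and main results}

The {\it tight path} $\TP$ has vertices $1,\dots,\ell+k-1$ and edges $\{i,\dots,i+k-1\}$, $1\le i\le\ell$. Upper bounds on its Tur\'an number were given in \cite{GKL,FJKMV}. Kalai's conjecture (see \cite{FF}) was recently proved by an argument of GPT-6 Astra, written up by Mubayi and Verstra\"ete. For paths it reads as follows.

\begin{theorem}[\cite{MV}]\label{kalai}
For all $n\ge k\ge2$ and $\ell\ge1$ we have $\ex_k(n,\TP)\le\frac{\ell-1}k\binom n{k-1}$.
\end{theorem}

For fixed $k$ and $\ell$ this is asymptotically sharp by R\"odl's packing theorem \cite{R}. For $\ell\sim\alpha n$ it bounds the density by $\alpha+o(1)$, as Allen, B\"ottcher, Cooley and Mycroft \cite{ABCM} had already shown. The $k$-sets meeting a fixed set of about $\ell/k$ vertices match this as $\alpha\to0$. However, their density is only about $1-e^{-\alpha}$ for large $k$, and a clique has density about $\alpha^k$. Our main result is that Kalai's bound is nevertheless the right one for every $n$.

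\begin{theorem}[Main result]\label{main}
For all $k,\ell\ge2$ and all $n\ge\ell+k-1$,
$$\Bigl(1-\frac{20}{\sqrt k}-\frac k{\ell-1}\Bigr)\frac{\ell-1}k\binom n{k-1}\le\ex_k(n,\TP)\le\frac{\ell-1}k\binom n{k-1}.$$
\end{theorem}

Together with the next theorem, this tells exactly when Kalai's bound is asymptotically sharp for long paths.

\begin{theorem}\label{fixed}
Fix $k\ge3$, and let $n,\ell\to\infty$ with $n\ge\ell+k-1$ and $\ell/n\to\alpha$. If $\alpha\in\{0,1\}$, then $\ex_k(n,\TP)\sim\frac{\ell-1}k\binom n{k-1}$. If $0<\alpha<1$, then $\limsup\ex_k(n,\TP)/\binom nk<\alpha$.
\end{theorem}

For $k=2$ the second statement is false at $\alpha=1/2,1/3,\dots$. For one value of $\alpha$ we can find the density in every uniformity. Put
$$\beta(K,j)=\binom Kj\frac{j^j(K-j)^{K-j}}{K^K},\qquad b_k=\beta\Bigl(k+1,\Bigl\lfloor\frac{k+1}2\Bigr\rfloor\Bigr).$$
By Stirling's formula $b_k\sim\sqrt{2/(\pi k)}$.

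\begin{theorem}\label{exact}
Fix $k\ge3$. If $\ell/n\to k/(k+1)$, then $\ex_k(n,\TP)=(1-b_k+o(1))\binom nk$.
\end{theorem}

Kalai's bound gives $k/(k+1)$ here, so the order of the term $20/\sqrt k$ in Theorem \ref{main} cannot be improved. The lower bound in Theorem \ref{exact} is a construction of Han and Zhao \cite{HZ}. The structural problem behind the upper bound was raised by Lang and Sanhueza-Matamala \cite{LS}. It was solved for $k=3$ by Lang, Schacht and Volec \cite{LSV}, and has recently been studied further by Lin, Wang, Zhang and Zhou \cite{LWZZ}.

Theorem \ref{kalai} gives $R_r(\TP)\le r(\ell-1)+k$. The coloring that is optimal for matchings \cite{AFL} gives a lower bound of about $(1+\frac{r-1}k)\ell$. For two colors and long paths the latter is asymptotically correct, by Haxell et al.\ \cite{H} for $k=3$ and Pfenninger \cite{P} for all $k$. With more colors the truth is close to the upper bound.

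\begin{theorem}\label{ramsey}
{\rm(a)} There is an absolute constant $c>0$ such that $R_r(\TP)\ge c\,r\ell/(\log k)^6$ whenever $\ell>k\ge2$ and $r\ge1$.

{\rm(b)} For fixed $k\ge2$ we have $R_r(\TP)=(1+o(1))r\ell$ as $r,\ell\to\infty$.
\end{theorem}

Two $k$-sets are {\it adjacent} if they share $k-1$ vertices. The classes of edges connected under this relation are the {\it tight components} of a $k$-graph. A copy of $\TP$ lies in one tight component and has $\lceil\ell/k\rceil$ pairwise disjoint edges. Our constructions make all tight components too small for this.

In Section 3 we prove Theorem \ref{main}, and in Section 4 we prove Theorem \ref{ramsey}. Section 5 contains the proof of Theorem \ref{fixed}. In Section 6 we develop an isoperimetric tool and deduce Theorem \ref{exact}. Section 7 lists some problems.

\section{Dense families with small components}

We pack many families of the form $\{F:|F\cap X|\ge j\}$, with $X$ chosen at random and with a buffer around each. Random greedy clustering of this kind was used in other settings by Linial and Saks \cite{LSa} and by Kindler, O'Donnell, Rao and Wigderson \cite{KORW}.

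\begin{theorem}\label{foam}
Let $n\ge k$ and $s$ be positive integers with $\kappa:=sk/(n-k+1)\le1-2/\sqrt k$. There is a $k$-graph on $[n]$ of density at least $(1-18/\sqrt k)\kappa$ in which no tight component has $s+1$ pairwise disjoint edges.
\end{theorem}

\begin{proof}
We may assume $\sqrt k>18$. Put $\e=1-\kappa$, $j=\lfloor\sqrt k/\e\rfloor$ and $\theta=j/k$. Then
\begin{equation}\label{jb}
\theta\le1/2,\qquad\e\theta\le1/\sqrt k,\qquad j\ge\sqrt k/(2\e).
\end{equation}
Let $x=j(s+1)-1$, and list all $x$-subsets of $[n]$ in a uniformly random order. The {\it owner} of a $k$-set $F$ is the first $X$ on the list with $|F\cap X|\ge j-1$. Let $\cF$ consist of the $k$-sets that have at least $j$ vertices in their owner.

Suppose that $F,F'\in\cF$ are adjacent and that $X$ owns $F$. Then $|F'\cap X|\ge j-1$, so the owner of $F'$ does not come after $X$. By symmetry the owners are equal. Thus all edges of a tight component have at least $j$ vertices in one set of size $j(s+1)-1$, and no $s+1$ of them are pairwise disjoint.

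It remains to estimate $\rho=\Pr(F\in\cF)$. Let $Z=|F\cap X|$ for a uniformly random $x$-set $X$, so that $\rho=\Pr(Z\ge j)/\Pr(Z\ge j-1)$. Put
$$M=n-k+1-js=(n-k+1)(1-\kappa\theta)\ge sk/2\ge j.$$
For $0\le u\le\min\{js,k-j+1\}$ we have
\begin{equation}\label{ru}
r_u:=\frac{\Pr(Z=j+u)}{\Pr(Z=j+u-1)}=\frac{(k-j+1-u)(js-u)}{(j+u)(M+u)}.
\end{equation}
Let $U$ be distributed as $Z-j+1$ conditioned on $Z\ge j-1$. Then $\rho=\E\,r_U$.

We have $r_0=\kappa(1-\theta+1/k)/(1-\kappa\theta)$. Hence, by (\ref{jb}),
$$r_0\ge\kappa\Bigl(1-\frac{\e\theta}{1-\kappa\theta}\Bigr)\ge\kappa\Bigl(1-\frac2{\sqrt k}\Bigr),\qquad1-r_0=\frac{\e-\kappa/k}{1-\kappa\theta}\ge\frac\e2 .$$
Since $r_u\le r_0$, we get $\Pr(U\ge u+1)\le r_0\Pr(U\ge u)$. Therefore $\E U\le2/\e\le4j/\sqrt k$.

By (\ref{ru}), the ratio $r_u/r_0$ is a product of four factors in $[0,1]$. Each of them is at least $1-u/j$, because $k-j+1$, $js$ and $M$ are all at least $j$. So $r_u\ge r_0(1-4u/j)$, and
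$$\rho\ge r_0\bigl(1-16/\sqrt k\bigr)\ge\kappa\bigl(1-18/\sqrt k\bigr).$$
Some ordering of the list gives a family of at least this density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is Theorem \ref{kalai}. It equals $\kappa^*\binom nk$, where $\kappa^*=(\ell-1)/(n-k+1)<1$. We may assume that the lower bound is positive. Then $s=\lfloor(1-2/\sqrt k)(\ell-1)/k\rfloor$ is positive, and
$$\kappa^*\Bigl(1-\frac2{\sqrt k}-\frac k{\ell-1}\Bigr)\le\frac{sk}{n-k+1}\le1-\frac2{\sqrt k}.$$
As $\ell\ge sk+1$, the path $\TP$ has $s+1$ pairwise disjoint edges. So the family given by Theorem \ref{foam} is $\TP$-free, and it has the required size.
\end{proof}

\section{Colorings with small components}

A coloring must deal with every $k$-set, so we can no longer discard a buffer. Instead we attach to each $k$-set a block of vertices that it meets, in such a way that few other blocks are attached to its neighbors. This resembles the Sperner labelings of Mirzakhani and Vondr\'ak \cite{MiV}, but we need stability under both adding and deleting a vertex. A {\it unit step} in $\mathbb Z^m$ changes one coordinate by $\pm1$.

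\begin{lemma}[Stable selection]\label{select}
Let $m=2^d$. There is a map $\pi:\mathbb Z^m\to[m]$ such that, for every $z\in\mathbb Z^m$, we have $z_{\pi(z)}\ge\max_iz_i-d$, and $\pi$ takes at most $d+1$ values on $z$ and the vectors one unit step from $z$.
\end{lemma}

\begin{proof}
We first describe a match between two integers $a,b$. The winner is the larger one. In a tie, $a$ wins if the common value is even and $b$ wins if it is odd. The match also has an output
$$f(a,b)=\begin{cases}a&\text{if }a=b,\\ \text{the even one of }a,b&\text{if }b=a+1,\\ \text{the odd one of }a,b&\text{if }a=b+1,\\ \max\{a,b\}-1&\text{if }|a-b|\ge2.\end{cases}$$
Directly from the definition, $\max\{a,b\}-1\le f(a,b)\le\max\{a,b\}$, and a unit step changes $f$ by at most $1$.

Moreover, {\it a unit step that changes the winner does not change the output}. Indeed, for even $a$ such a step joins $(a,a)$ to $(a-1,a)$ or $(a,a+1)$. For odd $a$ it joins $(a,a)$ to $(a+1,a)$ or $(a,a-1)$. In each case both outputs are $a$.

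Write $z_1,\dots,z_m$ on the leaves of a complete binary tree of depth $d$. At each inner node, play a match between the values of the two children and write the output on the node. Let $\pi(z)$ be the leaf reached from the root by following winners. The value of the root is at least $\max z_i-d$, and values do not decrease along this path. This proves the first assertion.

A unit step in $z$ affects only the ancestors of one leaf, and changes each of their values by at most $1$. At the lowest node where the winner changes, the value stays the same, so nothing changes above it. Thus at most one match has a new winner. The selected leaf changes only if this match is one of the $d$ on the path to $\pi(z)$, and then the match determines the new leaf.
\end{proof}

The next lemma is Linial's color reduction \cite{L}, which rests on cover-free families \cite{EFF}.

\begin{lemma}\label{linial}
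Suppose that every vertex $v$ of a graph has a label $\pi(v)\in[m]$, and that the neighbors of each vertex carry at most $\Delta$ distinct labels. Then the vertices can be colored with $K\le3(\Delta+1)^2\ln m+1$ colors so that adjacent vertices of the same color have the same label.
\end{lemma}

\begin{proof}
Assume $m\ge2$ and $\Delta\geq 1$, and let $K=\lfloor3(\Delta+1)^2\ln m\rfloor+1$. Choose $C_1,\dots,C_m\subseteq[K]$ at random, including each element in each set independently with probability $1/(\Delta+1)$. The probability that some $C_i$ is covered by at most $\Delta$ of the other sets is at most $m^{\Delta+1}\exp(-K/(3(\Delta+1)))<1$. Fix a choice where this does not happen. Color $v$ by an element of $C_{\pi(v)}$ lying in no $C_i$ for which $i\ne\pi(v)$ is the label of a neighbor of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ramsey}]
Let $s=\lceil\ell/k\rceil-1\ge\ell/(2k)$. A family whose edges all meet one $s$-set contains no $\TP$.

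(a) Let $d\ge0$ be maximal with $d2^d<k$, and let $m=2^d$. Then $d\le\log_2k$ and $m\ge k/(2d+2)$. Let $K=O((d+1)^5)$ be the integer part of the bound in Lemma \ref{linial} for $\Delta=(d+1)^2$. If $r<K$, use $R_r(\TP)\ge\ell$. Otherwise let $t=\lfloor r/K\rfloor$, and take $m$ disjoint blocks, each made of $t$ numbered cells of $s$ vertices.

For a $k$-set $F$, let $z(F)\in\mathbb Z^m$ list the sizes of its intersections with the blocks. Give $F$ the label $\pi(z(F))$ from Lemma \ref{select}. Since $\max z_i(F)\ge k/m>d$, the set $F$ meets the block with this label. The vectors of adjacent sets are at most two unit steps apart, so the neighbors of $F$ carry at most $(d+1)^2$ labels.

Color $F$ by a pair, consisting of its color from Lemma \ref{linial} and the number of the first cell that it meets in the selected block. This uses at most $Kt\le r$ colors. On a monochromatic tight component the selected block is constant, and so all its edges meet one cell. Hence
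$$R_r(\TP)>mts\ge\frac{r\ell}{8K(d+1)}.$$

(b) The upper bound was noted in Section 2. Fix $\e>0$ and a prime $q\in[(1-2\e)r,(1-\e)r]$. Put $m=\lfloor\sqrt{\min\{r,\ell\}}\rfloor$ and $b=\lfloor\ell/m\rfloor$. Choose $I\subseteq\mathbb F_q$ with $|I|=m$, and use the vertex set $I\times\mathbb F_q\times[b]$. It has $(1-o(1))q\ell$ vertices. A {\it column} is the set of vertices with a given first coordinate.

If $F$ meets $k$ columns, there is a unique polynomial $g$ of degree less than $k$ with $g(x)=y$ for all $(x,y,h)\in F$. Color $F$ by the coefficient of $x^{k-1}$ in $g$. If two such sets are adjacent and have the same color, then the difference of their polynomials has degree at most $k-2$ and has $k-1$ roots. So $g$ is constant on a monochromatic tight component, and the component spans at most $mb\le\ell$ vertices.

Every other $k$-set $F$ is labeled by the first column in which it has two or more vertices. If $F'$ is adjacent to $F$ and also has a label, then that label is one of the columns met by $F$. So Lemma \ref{linial} applies with $\Delta=k$. Split each column into $\lceil qb/s\rceil=O(kq/m)$ cells of size at most $s$, and color as in (a) with new colors. This needs $O(k^3q\log m/m)=o(r)$ further colors. Altogether we use at most $r$ colors and create no monochromatic $\TP$.
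\end{proof}

\section{Bounded uniformity}

A {\it fractional matching} assigns nonnegative weights to edges so that the total at each vertex is at most $1$. Let $\nu^*(A)$ be the largest total weight of a fractional matching in $A$. By linear programming duality, $\nu^*(A)$ is also the least total of nonnegative vertex weights whose sum on each edge of $A$ is at least $1$.

We use the following consequence of the Regular Slice Lemma and the Cycle Embedding Lemma of \cite{ABCM}. There $\cR$ is the reduced $k$-graph.

\begin{lemma}[Allen--B\"ottcher--Cooley--Mycroft \cite{ABCM}]\label{reduced}
Let $k\ge3$, $\e>0$ and $t_0$ be given, and let $n$ be sufficiently large. For every $k$-graph $\cF$ on $n$ vertices with density $\rho$, there is a $k$-graph $\cR$ on $t\ge t_0$ vertices with density at least $\rho-\e$ and with the following property. For each tight component $A$ of $\cR$, the $k$-graph $\cF$ contains a tight path on at least $(1-\e)k\nu^*(A)n/t$ vertices.
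\end{lemma}

\begin{proof}[Proof of Theorem \ref{fixed}]
For $\alpha=0$, take all $k$-sets meeting a set of $\lceil\ell/k\rceil-1$ vertices. For $\alpha=1$, take a clique on $\ell+k-2$ vertices.

Now let $0<\alpha<1$, and suppose that the assertion fails. Lemma \ref{reduced} gives a sequence of $k$-graphs $\cR$ on $t\to\infty$ vertices, of density at least $\alpha-o(1)$, whose tight components $c$ all satisfy $\nu^*(c)\le(\alpha+o(1))t/k$. So each $c$ has a weight function $w^c:V(\cR)\to[0,k]$, with mean at most $\alpha+o(1)$ and with sum at least $k$ on each edge of $c$.

Pass to an ultraproduct of the sequence and take standard parts of the weights. Every power $V^i$ of the vertex set carries the Loeb measure $\mu$, and Fubini's theorem holds (see \cite{ES}). Let $G\subseteq V^k$ be the set of ordered edges, so $\mu(G)\ge\alpha$. For $T\in V^{k-1}$, let $c(T)$ be the component having an edge that contains $T$, and put $w_T=w^{c(T)}$. If there is no such edge, put $w_T=0$. For $y\in V^k$, let $y^i$ be $y$ without its $i$th entry, and define
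$$\sigma(y)=\frac1k\sum_{i=1}^kw_{y^i}(y_i).$$
Then $\sigma\ge1$ on $G$, while $\int\sigma\le\alpha\le\mu(G)$. Hence $\sigma=1_G$ almost everywhere, and $\int w_T=\alpha$ for almost every $T$.

It follows that for almost every $T$ and $v$ we have $w_T(v)=0$ if $(T,v)\notin G$, and $w_T(v)=k-\sum_{u\in T}w_T(u)$ if $(T,v)\in G$. So, up to a null set, $w_T$ takes exactly one nonzero value, and it takes this value precisely on the vertices that extend $T$ to an edge. Apply this to $y^1,\dots,y^k$, for almost every $y\in G$. These tuples have the same weight function, so all entries of $y$ have the same weight, which must be $1$. Writing $X_c=\{v:w^c(v)=1\}$, we obtain for almost every $T$ that
\begin{equation}\label{clique}
T\subseteq X_{c(T)},\qquad\mu(X_{c(T)})=\alpha,\qquad(T,v)\in G\ \text{ for almost all }v\in X_{c(T)}.
\end{equation}

Fix the first $k-3$ entries of $T$ so that (\ref{clique}) holds for almost every choice $(x,y)$ of the last two, and write $c(x,y)$ for $c(T)$. Take a typical pair $(x,y)$ and let $c=c(x,y)$. By (\ref{clique}), $c(x,z)=c$ for almost all $z\in X_c$. Applying (\ref{clique}) again to $(x,z)$, we get $c(z,z')=c$ for almost all $(z,z')\in X_c^2$.

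So the squares $X_c^2$ arising from typical pairs have measure $\alpha^2$ and pairwise null intersections. There are finitely many of them, and they cover almost all of $V^2$. The sets $X_c$ also have pairwise null intersections, so there are at most $1/\alpha$ of them. This gives $1\le\alpha^2/\alpha$, a contradiction.
\end{proof}

\section{Thin separations and the proof of Theorem \ref{exact}}

In this section $k$ is fixed. A {\it space} is a product $X=X_1\times\dots\times X_s$ of $s\le k$ finite probability spaces, with product measure $\mu$. Points may have measure zero. Two points are adjacent if they differ in exactly one coordinate, and $N[A]$ consists of $A$ and its neighbors.

A {\it separation} is a pair $(A,B)$ with $N[A]\cap B=\emptyset$. Its {\it cost} is $1-\mu(A)-\mu(B)$, and it is {\it thin} if its cost is less than $b_k$. We will show that every thin separation has a well-defined large side, and then that this side has a large fractional matching. We begin with binomial distributions.

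\begin{lemma}\label{binomial}
Let $Z$ be binomial with parameters $s\le k$ and $0<p<1$, and let $m$ be a mode of $Z$. Then $\Pr(Z=m)\ge b_k$. Moreover, $\Pr(Z\le m)>\Pr(Z\ge m+2)$ and $\Pr(Z\ge m)>\Pr(Z\le m-2)$.
\end{lemma}

\begin{proof}
Put $K=s+1$, so that $m/K\le p\le(m+1)/K$. As a function of $p$, the probability $\Pr(Z=m)$ is log-concave. Its values at the ends of this interval are $\beta(K,m)$ and $\beta(K,m+1)$. Now $\beta(K,j)=g(j)g(K-j)/g(K)$, where $g(j)=j^j/j!$ is log-convex. Hence $\beta(K,j)$ decreases with $K$, and for given $K$ it is smallest at $j=\lfloor K/2\rfloor$. The first assertion follows.

By symmetry it remains to prove $\Pr(Z\le j-1)>\Pr(Z\ge j+1)$ for $j=m+1$. We may assume $j<s$ and, by monotonicity, $p=j/K$. Let $\Lambda(u)=\ln(1-p+pe^u)-pu$. Write the two tails as beta integrals in a variable $x$, and substitute $x/(1-x)=e^up/(1-p)$. For some $C>0$ this gives
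$$\Pr(Z\le j-1)=C\int_0^\infty e^{-K\Lambda(z)}dz,\qquad\Pr(Z\ge j+1)=C\,\frac{s-j}{K-j}\int_{-\infty}^0e^{u-K\Lambda(u)}du.$$
The last integral equals $\int_0^1e^{-K\Lambda(\ln(1-z))}dz$. We have $\Lambda(0)=\Lambda'(0)=0$, $\Lambda''(0)=p(1-p)$ and $|\Lambda'''|\le\Lambda''$. Therefore, for $0<z<1$,
$$\Lambda(z)\le p(1-p)(e^z-1-z)\le p(1-p)\bigl(-\ln(1-z)-z\bigr)\le\Lambda(\ln(1-z)),$$
which completes the proof.
\end{proof}

Fix a list of relations among symbols $A_1,\dots,A_h$, each of the form $A_a\subseteq A_b$ or $N[A_a]\subseteq A_b$. A {\it system} is a space together with subsets satisfying these relations. Its {\it profile} is the vector $(\mu(A_1),\dots,\mu(A_h))$.

A {\it cube system} has $X_i=\{0,1\}$ with $\mu_i(1)=p_i\in[0,1]$, and all its sets are increasing. It is a {\it ball system} if the $p_i$ have a common value in $(0,1)$ and each set has the form $\{x:\sum x_i\ge j\}$. The next lemma is in the spirit of Harper's variational treatment of Hamming graphs \cite{Ha}. The connectedness assertion is the part we need.

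\begin{lemma}\label{symm}
Let $\varphi,\psi$ be linear forms on $\mathbb R^h$, and let $v$ be a profile. Consider the set of all profiles $u$ with $\varphi(u)=\varphi(v)$ and $\psi(u)\ge\psi(v)$. The connected component of $v$ in this set contains the profile of a ball system.
\end{lemma}

\begin{proof}
Call a system {\it admissible} if its profile lies in this component. A continuous change that fixes $\varphi$ and does not decrease $\psi$ preserves admissibility.

\medskip
{\bf Claim 1.} Every admissible system can be replaced by an admissible cube system, without decreasing $\psi$ or increasing $s$.

\medskip
Treat the coordinates in turn. For coordinate $i$, replace $X_i$ by $(0,1]$. If a set meets a line in direction $i$ in a subset of measure $\lambda$, replace this subset by $(0,\lambda]$. Only finitely many $\lambda$ occur, so the new $X_i$ can be regarded as a finite ordered space. This preserves the profile, the relations, and monotonicity in the coordinates already treated.

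The profile is linear in $\mu_i$. Among the measures on $X_i$ with the given value of $\varphi$, one that maximizes $\psi$ is supported on at most two points. Move to it along a segment and discard the null points. If only one point remains, drop the coordinate. This proves Claim 1.

The profiles of cube systems form a compact set, and components are relatively closed. So we can choose an admissible cube system with $\psi$ maximal, then with $s$ minimal, and then with $\sum|A_a|$ maximal. By Claim 1, no admissible system has larger $\psi$, or has the same $\psi$ and fewer coordinates. In particular $0<p_i<1$ for all $i$.

Consider two coordinates, say $1$ and $2$. Fixing the others, we get {\it sections} of the sets $A_a$ in the square $\{0,1\}^2$. Each section is one of
$$\emptyset,\quad D_\wedge=D_1\cap D_2,\quad D_1=\{x_1=1\},\quad D_2=\{x_2=1\},\quad D_\vee=D_1\cup D_2,\quad\{0,1\}^2.$$
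The relations amount to inclusions between certain sections, together with conditions $N[S]\subseteq S'$ within a square. Such a condition holds exactly when $S=\emptyset$, or $S'$ is the whole square, or $(S,S')=(D_\wedge,D_\vee)$.

\medskip
{\bf Claim 2.} No section equals $D_1$ or $D_2$.

\medskip
Suppose that $D_1$ occurs. Replace $p_1$ by a variable $p$, and add to $X_1$ an independent auxiliary bit. Replace every section $D_1$ by the set $D$ consisting of $D_\wedge$ and the points of $D_\vee$ whose auxiliary bit is $1$. All relations still hold. By choosing the bias of the bit, we can give $D$ any measure $\tau$ with $pp_2\le\tau\le p+p_2-pp_2$.

The profile is an affine function of $(p,\tau)$ on the quadrilateral given by these inequalities and $0\le p\le1$. The original profile occurs at the interior point $(p_1,p_1)$. Take a chord through this point on which $\varphi$ is constant. By maximality $\psi$ is constant on the chord too, so all systems on it are admissible.

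At least one end of the chord is not on the side $\tau=pp_2$. If that end has $p\in\{0,1\}$, discard the null points. Now $D_\wedge$ is empty or $D_\vee$ is everything, so the two coordinates can be merged into one without violating a relation. This contradicts the minimality of $s$. Otherwise that end has $D=D_\vee$, and we get a cube system with larger $\sum|A_a|$. This proves Claim 2.

By Claim 2, each $A_a$ is invariant under transpositions of coordinates, so it has the form $\{\sum x_i\ge j\}$. Suppose finally that $p_1<q<p_2$. The profile is an affine function of $x=p_1p_2$ and $y=(1-p_1)(1-p_2)$. The polynomial $z^2-(1+x-y)z+x$ has roots $p_1,p_2$, and its values at $0$, $1$ and $q$ are
$$x,\qquad y,\qquad q(1-q)\Bigl(\frac xq+\frac y{1-q}-1\Bigr).$$
Hence $(x,y)$ is interior to the triangle $x,y\ge0$, $x/q+y/(1-q)\le1$. Also, every point of this triangle comes from some $p_1\in[0,q]$ and $p_2\in[q,1]$. As before, $\varphi$ and $\psi$ are constant on some chord through $(x,y)$. One end of the chord has $xy=0$, and there a coordinate can be dropped. This contradiction shows that all $p_i$ are equal.
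\end{proof}

\begin{proposition}\label{tangle}
Let $X$ be a space.
\begin{enumerate}
\item The two sides of a thin separation have different measures. We call the side of larger measure its {\rm large side}.
\item The large sides of any two thin separations of $X$ intersect.
\item If $G\subseteq X$ and $\mu(G)>1-b_k$, then some connected component $A$ of $G$ is the large side of the thin separation $(A,G\setminus A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A separation $(A,B)$ can be encoded by the relation $N[A]\subseteq X\setminus B$. Suppose that $A$ and $X\setminus B$ belong to a ball system and that $(A,B)$ is thin. Let $m$ be a mode of $\sum x_i$. By Lemma \ref{binomial}, the level $\{\sum x_i=m\}$ lies in $A$ or in $B$. The neighboring levels then miss the other side. So, by the same lemma,
\begin{equation}\label{mode}
\text{the side containing level $m$ has strictly larger measure than the other side.}
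\end{equation}

For item 1, suppose that $\mu(A)=\mu(B)$. Apply Lemma \ref{symm}, fixing $\mu(A)-\mu(B)$ and not increasing the cost. The resulting ball system contradicts (\ref{mode}).

For item 2, suppose that $(A,B)$ and $(A',B')$ are thin, with disjoint large sides $A$ and $A'$. Use the relations
$$N[A]\subseteq X\setminus B,\qquad N[B']\subseteq X\setminus A',\qquad A\subseteq X\setminus A'.$$
Apply Lemma \ref{symm}, fixing the first cost and not increasing the second. Both separations are thin throughout the component. By item 1, neither $\mu(A)-\mu(B)$ nor $\mu(A')-\mu(B')$ vanishes there, so both stay positive. In the ball system, (\ref{mode}) puts level $m$ in both $A$ and $A'$, a contradiction.

For item 3, note that $\mu(G)$ is linear in each $\mu_i$. So we can move the $\mu_i$ one at a time to point masses, along segments, without decreasing $\mu(G)$. Let $A$ be the component of $G$ containing the final point. The separation $(A,G\setminus A)$ is thin throughout, and $A$ is its large side at the end. By item 1, $A$ was the large side at the start.
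\end{proof}

The last ingredient uses a weighted shadow inequality, analogous to those of Katona \cite{K} and Frankl \cite{Fr}.

\begin{proposition}\label{peel}
Let $(A,B)$ be a thin separation of $X_1\times\dots\times X_k$ with large side $A$. Let $w_i:X_i\to[0,\infty)$ have mean $m_i\le1$ for each $i$. Then $\sum_iw_i(x_i)<k+1$ for some $x\in A$.
\end{proposition}

\begin{proof}
Suppose not. For each $i$ in turn, move $\mu_i$ along a segment to a measure supported on at most two points, fixing $m_i$ and not increasing the cost. By Proposition \ref{tangle}(1), $A$ remains the large side. Discard the null points.

Call the points of $X_i$ {\it low} and {\it high}, with weights $m_i-\gamma_i$ and $m_i+\eta_i$, where $0\le\gamma_i\le1$ and $\eta_i\ge0$. If $X_i$ has only one point, call it low and put $\gamma_i=0$. Let $H(x)$ be the set of high coordinates of $x$. Write $\eta(x)=\sum_{i\in H(x)}\eta_i$ and $\gamma(x)=\sum_{i\notin H(x)}\gamma_i$. For $i\in H(x)$, let $x^{(i)}$ be obtained from $x$ by making coordinate $i$ low. Then $\mu(x)\eta_i=\mu(x^{(i)})\gamma_i$. For $x\in A$, our assumption gives
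$$\eta(x)\ge1+\gamma(x)\ge\gamma(x^{(i)}).$$

Let $Y$ consist of the points $x\in A$ with $|H(x)|$ minimal, and let $Y^-=\{x^{(i)}:x\in Y,\ i\in H(x)\}$. Omitting the terms with $\gamma_i=0$, we have
$$\mu(Y)=\sum_{x\in Y}\sum_{i\in H(x)}\frac{\mu(x^{(i)})\gamma_i}{\eta(x)}\le\sum_{y\in Y^-}\mu(y)\sum_{i\notin H(y)}\frac{\gamma_i}{\gamma(y)}\le\mu(Y^-).$$
The set $Y^-$ is disjoint from $A\cup B$, and it has no neighbor in $A\setminus Y$. So $(A\setminus Y,B\cup Y^-)$ is again a thin separation. Since $B\cup Y^-$ misses $A$, Proposition \ref{tangle}(2) shows that the large side is $A\setminus Y$. Repeating this step, we arrive at a thin separation whose large side is empty, which is absurd.
\end{proof}

\begin{corollary}\label{comp}
If $\cR$ is a $k$-graph on $t$ vertices with $k!\,|\cR|>(1-b_k)t^k$, then some tight component $C$ of $\cR$ has $\nu^*(C)>t/(k+1)$.
\end{corollary}

\begin{proof}
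Give $V(\cR)^k$ the uniform measure, and let $G$ be the set of ordered edges. The set $A$ from Proposition \ref{tangle}(3) consists of orderings of edges of a single tight component $C$. Suppose that $\nu^*(C)\le t/(k+1)$. By duality there is a nonnegative vertex weighting with mean at most $1$ and with sum at least $k+1$ on each edge of $C$. This contradicts Proposition \ref{peel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $\cF$ have density at least $1-b_k+\delta$, where $\delta>0$ is fixed. Add $\lfloor\delta n/(4k)\rfloor$ isolated vertices. For large $n$ the density is still at least $1-b_k+\delta/2$. Apply Lemma \ref{reduced}, with $\e$ small and $t_0$ large in terms of $\delta$ and $k$, and then apply Corollary \ref{comp}. We obtain a tight path on at least
$$(1-\e)\frac k{k+1}\Bigl(n+\Bigl\lfloor\frac{\delta n}{4k}\Bigr\rfloor\Bigr)\ge\ell+k-1$$
vertices. This proves the upper bound.

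For the lower bound, let $j=\lfloor(k+1)/2\rfloor$ and $s=\lceil\ell/k\rceil-1\sim n/(k+1)$. Fix a set $X$ of $js$ vertices, and take all $k$-sets $F$ with $|F\cap X|\ne j-1$. In a tight component, either all edges have at least $j$ vertices in $X$, or all edges have at least $k-j+2$ vertices outside $X$. For large $n$ we have $n-|X|<(k-j+2)s$, so in neither case are there $s+1$ pairwise disjoint edges. The density of the missing $k$-sets tends to
$$\binom k{j-1}\Bigl(\frac j{k+1}\Bigr)^{j-1}\Bigl(\frac{k+1-j}{k+1}\Bigr)^{k+1-j}=b_k.\qedhere$$
\end{proof}

\section{Remarks and Problems}

\subsection{The density function}
Let $\pi_k(\alpha)=\limsup_n\ex_k(n,P^{(k)}_{\lceil\alpha n\rceil})/\binom nk$. For $k\geq 3$ and $0<\alpha\le k/(k+1)$ we have shown that
$$\alpha\bigl(1-20/\sqrt k\bigr)\le\pi_k(\alpha)\le\min\{\alpha,1-b_k\}.$$
In particular, $1-\pi_k(\alpha)$ has order $1-\alpha+k^{-1/2}$, uniformly in this range. We have not determined $\pi_k(\alpha)$ for fixed $k$ at any point of $(0,1)$ other than $k/(k+1)$. We also do not know whether $\alpha-\pi_k(\alpha)$ has order $k^{-1/2}$ for each fixed $\alpha\in(0,1)$.

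\subsection{Cycles and other connected hypergraphs}
Theorem \ref{foam} gives a lower bound on $\ex_k(n,H)$ for every $H$ that forms a single tight component and has $s+1$ pairwise disjoint edges. Tight cycles are one example. The coloring in Theorem \ref{ramsey}(a) applies to such $H$ in the same way.

\subsection{The number of colors}
By Theorem \ref{ramsey}(a), $O(\log^6k)$ colors suffice to keep every monochromatic tight path on at most half of the vertices, once the number of vertices is large. By \cite{P}, two colors always leave a path on about a $k/(k+1)$ fraction of them. We do not know whether a bounded number of colors suffices. More generally, is $R_r(\TP)\ge c\,r\ell$ for all $\ell>k$, with an absolute constant $c>0$?

\end{document}
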